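# The Optimal Gap of Polynomial-Time Policies for Finite-Horizon Restless Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study restless bandits with $K$ identical arms, horizon $T$, rewards in $[0,1]$ and $\alpha K$ pulls per period. We show that, under a standard complexity assumption, the smallest optimality gap that a polynomial-time policy can guarantee is

$$\Gamma=T\sqrt{\frac{K\log(2T)}{\min(\alpha,1-\alpha)}},$$

up to a universal constant. A simple policy based on the Lagrangian relaxation has gap at most $4\Gamma$. Guaranteeing a gap of $10^{-4}\Gamma$ is NP-hard, even when $K$ exceeds any fixed polynomial in the size of an arm. When the relaxation has a unique, well-conditioned solution, we show that a gap of $\varepsilon\Gamma$ is attainable in quasi-polynomial time for each fixed $\varepsilon>0$, but that improving the exponent of $K$ is PSPACE-hard.

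## 1. Introduction

We study the finite-horizon restless multi-armed bandit (RMAB). A controller observes $K$ copies of a two-action Markov decision process (MDP), called arms, and must pull a fixed fraction of them in each period. Every arm earns a reward and changes state whether or not it is pulled. Typical uses of the model include:

- choosing which machines in a fleet to service;
- choosing which patients in a health program to contact;
- choosing which products to display while learning their demand.

The index theorem of Gittins (1979) does not extend to this setting. Whittle (1988) proposed relaxing the limit on pulls so that it holds only on average, and conjectured that the resulting index policy becomes optimal as $K\to\infty$. Weber and Weiss (1990) proved this for average reward under a stability condition and disproved it in general.

For a finite horizon, Hu and Frazier (2017) gave an index policy whose optimality gap in total reward is $o(K)$ on every instance. Zayas-Cabán, Jasin and Wang (2019) obtained $O(\sqrt K\log K)$, and Brown and Smith (2020) obtained $O(\sqrt K)$. Ghosh et al. (2023) gave square-root bounds with polynomial dependence on the other parameters.

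Later work has tried to pass the rate $\sqrt K$. Under a non-degeneracy condition, Zhang and Frazier (2021) obtained a gap of $O(1)$, and Gast, Gaujal and Yan (2021) obtained an exponentially small gap. Yan, Wang and Ying (2024) asked whether an efficient algorithm can beat $\sqrt K$ without that condition. They obtained a polylogarithmic gap for a fixed arm whose relaxation has a unique solution, using a policy that solves a $T$-stage Gaussian stochastic program.

We answer the question when efficient means polynomial in the horizon and the number of states, as it is for the relaxation itself. Our contribution has two parts.

1. **General arms.** The best guarantee available in polynomial time is $\Theta(\Gamma)$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorems 1 and 2). The bounds match in $K$, $T$ and $\alpha$, including the logarithm. In the worst case, no polynomial-time method improves on Whittle's relaxation by more than a constant factor. The lower bound is our main result.
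2. **Arms whose relaxation has a unique, well-conditioned solution.** The exponent $1/2$ still cannot be improved in polynomial time, unless $\mathrm{PSPACE}=\mathrm{BPP}$ (Theorem 3). The constant, however, can be made arbitrarily small in quasi-polynomial time (Theorem 4).

Earlier lower bounds are of a different kind. The square-root bounds of Gast et al., Ghosh et al. and Yan et al. show that the relaxation is loose, or that particular policies lose $\Omega(\sqrt K)$. They leave room for better algorithms. The PSPACE-hardness theorem of Papadimitriou and Tsitsiklis (1999) concerns exact optimization and gives no rate in the many-arm regime. Our lower bounds cover all polynomial-time policies and compare them with the true optimum.

Our work also draws on other areas. Theorem 2 is similar in spirit to the tight hardness of discrepancy minimization (Charikar, Newman and Nikolov, 2011), though the mechanism differs. Theorem 3 uses the interactive proof of Shamir (1992) and Shen (1992). Condon et al. (1997) used such proof systems to show that stochastic optimization problems are hard to approximate; see also Dyer and Stougie (2006) on stochastic programs. Theorem 4 combines polynomial decision rules (Bampou and Kuhn, 2011) with the standard technique of smoothing and low-degree truncation (O'Donnell, 2014).

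Section 2 states the problem and Section 3 recalls the relaxation. Section 4 gives the policy with gap $4\Gamma$, and Section 5 proves the matching lower bound. Section 6 treats relaxations with a unique solution. Section 7 concludes.

## 2. Problem Description and Notation

An arm consists of the following rational data.

- The **time horizon** is $T$.
- The **state space** $\mathbb S$ is finite, with initial state $s_1$.
- The **action space** is $\{0,1\}$, where action 1 is a pull.
- The **rewards** are $r_t(s,a)\in[0,1]$.
- The **transition kernels** are $P^a(s,s')$. Our constructions describe time-dependent kernels, which fit this model once the period is included in the state.

We write $n=2T|\mathbb S|$. There are $K$ copies of the arm. They all start in $s_1$ and move independently given their actions. Exactly $m=\alpha K$ arms must be pulled in each period. Here $\alpha\in(0,1)$ is rational, and $K$ is always such that $m$ is an integer. Put

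$$\underline\alpha=\min(\alpha,1-\alpha),\qquad \Gamma=T\sqrt{K\log(2T)/\underline\alpha}.$$

Policies may be randomized and may depend on the history. Let $Z(\pi)$ be the expected total reward of a feasible policy $\pi$, and let $Z^*$ be the optimal value. The **optimality gap** of $\pi$ is $Z^*-Z(\pi)$.

A **polynomial-time policy** is a randomized algorithm that receives the arm, $K$ and the history, and returns the next action in time polynomial in $K$ and the encoding length of the arm. Allowing time polynomial in $K$ only strengthens our lower bounds.

Logarithms are natural. The letter $C$ denotes universal constants that may change from line to line. Appendix A lists the main notation.

## 3. Lagrangian Relaxation and Upper Bounds

We use the relaxation in its occupation-measure form. It maximizes $r\cdot y$ over vectors $y\ge0$, indexed by $j=(t,s,a)$, subject to

$$
\begin{aligned}
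&\sum_a y(1,s,a)=\mathbf 1\{s=s_1\},\\
&\sum_a y(t+1,s,a)-\sum_{s',a}y(t,s',a)P^a(s',s)=0\qquad(t<T),\\
&\sum_s y(t,s,1)=\alpha,\qquad \sum_s y(t,s,0)=1-\alpha .
\end{aligned}\tag{3.1}
$$

We call the first two lines the flow rows and the last line the budget rows, and write the system as $Ay=b$. Each column of $A$ has $\ell_1$ norm at most 3.

Let $y^*$ be an optimal solution and put $U=K\,r\cdot y^*$. By linear programming duality, $U$ is the best Lagrangian bound of Hu and Frazier (2017). Under any feasible policy, the expected state-action counts divided by $K$ satisfy (3.1). Hence $Z^*\le U$.

## 4. A Policy Based on the Relaxation

### 4.1. Pre-computation

Solve (3.1). Let $\pi^{**}$ be the single-arm policy that takes action $a$ in state $s$ at time $t$ with probability proportional to $y^*(t,s,a)$, and acts arbitrarily where both entries vanish. Its occupation measure is $y^*$, so it pulls with probability $\alpha$ in every period.

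### 4.2. The policy

The policy lets as long a prefix of the arms as possible follow $\pi^{**}$. It uses the other arms to meet the budget.

> **Algorithm 1.** Set $L_0=K$. In each period $t$:
>
> 1. Each arm $i\le L_{t-1}$ independently draws a proposed action from $\pi^{**}$.
> 2. Let $L_t$ be the largest $L\le L_{t-1}$ such that, among arms $1,\dots,L$, at most $m$ propose 1 and at most $K-m$ propose 0.
> 3. Arms $1,\dots,L_t$ take their proposed actions. Choose the other actions so that exactly $m$ arms are pulled.

**Theorem 1.** *For every arm and every $K$, the policy $\pi$ of Algorithm 1 satisfies $U-Z(\pi)\le4\Gamma$.*

*Proof.* Couple the system with $K$ independent trajectories of $\pi^{**}$, so that arm $i$ follows trajectory $i$ as long as $i\le L_t$. These trajectories earn $U$ in expectation. Therefore $U-Z(\pi)\le T\,\mathbb E[K-L_T]$.

If $K-L_T>z$ for an integer $z\ge0$, then the first $K-z$ trajectories exceed one of the two limits in some period. A binomial variable with mean $\mu_0$ exceeds $\mu_0+\lambda$ with probability at most $\exp(-\lambda^2/(2\mu_0+2\lambda))$. A union bound gives

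$$\mathbb P(K-L_T>z)\le 2T\exp\big(-\underline\alpha z^2/(2K)\big).$$

Put $z_0=\sqrt{2K\log(2T)/\underline\alpha}$. Summing over $z$,

$$\mathbb E[K-L_T]\le1+z_0+\frac K{\underline\alpha z_0}\le1+2z_0\le\frac{4\Gamma}T.\qquad\square$$

**Remark 1.** Algorithm 1 is a finite-horizon version of the ID policy of Hong et al. (2024). We include it because the next section shows that this elementary guarantee is the best possible.

## 5. Proof of Optimality among Polynomial-Time Policies

We reduce from positive one-in-three satisfiability. An instance $\psi$ has a set $\mathcal V$ of variables and a set $\mathcal E$ of clauses, each consisting of three distinct variables. It is satisfiable if some set of variables, called true, meets every clause exactly once. Deciding this is NP-complete (Schaefer, 1978; Garey and Johnson, 1979, problem LO4).

**Theorem 2.** *Fix $\alpha$. From $\psi$ one can construct in polynomial time an arm with rewards in $\{0,1\}$ and transition probabilities in $\{0,\frac12,1\}$ that has the following property. For every $K\ge T^2$,*

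$$U-Z^*\le\frac\Lambda{90}\ \text{ if $\psi$ is satisfiable},\qquad U-Z^*\ge\frac\Lambda{81}\ \text{ otherwise},$$

*where $\Lambda\ge\Gamma/8$ is given explicitly by (5.1).*

The arm does not depend on $K$, so the separation persists in Whittle's limit $K\to\infty$.

**Corollary 1.** *Fix $\alpha$ and constants $c,\delta>0$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time policy satisfies*

$$Z^*-Z(\pi)\le10^{-4}\,\Gamma+n^cK^{1/2-\delta}$$

*for all arms and all $K\ge n^c$.*

The obstacle to a reduction is that a large population of identical arms can play any fractional assignment. We overcome it using the concavity of the square root. A subpopulation with share $y$ produces fluctuations proportional to $\sqrt y$, and must be protected by a buffer of that size. Splitting a population increases the total buffer it needs. Limiting the buffers therefore forces a nearly integral choice.

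### 5.1. The arm

By exchanging the two actions, we may assume that $\alpha\le1/2$. Set

$$q=\Big\lfloor\frac1{2\alpha}\Big\rfloor,\qquad N=\max(|\mathcal V|,|\mathcal E|,q,N_0),\qquad R=N^{10},$$

where $N_0$ is a sufficiently large universal constant. Note that $q\ge1/(4\alpha)$.

An arm may *die*, and death is permanent. The first half of the horizon consists of a formation phase and $q$ tests, and pays nothing. In each period of the second half, a live arm earns 1 and a dead arm earns 0.

**Formation.** This phase occupies periods $1,\dots,2q$. An arm first pulled in period $2g-1$ becomes a *worker* of group $g$. An arm first pulled in period $2g$ becomes a *reserve* of group $g$. An arm that is not pulled during formation dies.

**Rounds.** The groups are tested one after another. After formation, an arm's actions matter only during the test of its own group. A test is a sequence of rounds of four periods each. In a round, a group member must take actions of the form

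$$(a,\ 1-a,\ a',\ 1-a').$$

Its *sign* in the round is $w=a-a'\in\{-1,0,1\}$. It dies if it breaks this pattern or plays a sign that the round forbids.

**The test.** The rounds occur in the following order.

1. *Hiring.* There is one round for each pair $(v,\ell)\in\mathcal V\times\{1,\dots,100\}$. All signs are allowed. An unlabeled reserve that plays $+1$ permanently receives the label $(v,\ell)$. We call it a *helper* of $v$.
2. *Roll calls.* There is one round for each clause $e$ and each $\ell\le100$. Reserves with a label in $e\times\{\ell\}$ must play $+1$. All other members must play 0.
3. *Clause checks.* The following rounds are played for each clause $e$ in turn.
   - There is one *choice round*, in which all signs are allowed. A worker's sign selects one of the three variables of $e$.
   - For each $v\in e$ there are then $R$ *noise rounds*. At the start of each, every worker that selected $v$ receives a fresh fair coin in $\{-1,+1\}$ and must play it. Helpers of $v$ may play any sign. All other members must play 0.

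The state of a live arm records the period, its group and role, its label or current selection, its current coin, and its actions in the current round. The arm therefore has polynomial size.

Counting rounds gives $T\ge24qR$ and, for large $N_0$, $2T\le R^2$. Thus $K\ge T^2$ implies $m\ge R^2$. Define

$$\sigma=\sqrt{2m\log R},\qquad \Lambda=\frac T2\,q\,\sigma.\tag{5.1}$$

Since $2\log R\ge\log(2T)$ and $q\ge1/(4\alpha)$, we have $\Lambda\ge\Gamma/8$.

### 5.2. Analysis

Call an arm a *survivor* if it is alive after all the tests. Each group has at most $m$ workers and at most $m$ reserves. Let $D_g\ge0$ be $2m$ minus the number of survivors in group $g$. We use three lemmas, proved in Appendix B.

**Lemma 1.** *We have $U=Tqm$. Hence every policy satisfies $U-Z(\pi)=\frac T2\sum_g\mathbb E D_g$.*

**Lemma 2.** *In each round of the test of group $g$, the signs of its survivors satisfy $|\sum w|\le D_g$. Conversely, if the group has $2m$ members, any signs that sum to zero can be played with exactly $m$ pulls per period, all within the group.*

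**Lemma 3.** *Let $X_1,\dots,X_R$ be independent sums of $M$ fair signs each, where $M\le m$. For large $N_0$:*

1. $\mathbb E(|X_1|-1.1\sigma)^+\le\sigma R^{-1.21}$.
2. *If $M\ge m/100$, then $\mathbb P(\max_iX_i^2<1.8M\log R)\le\exp(-R^{0.05})$.*

*Proof of Theorem 2.* By Lemma 1 it suffices to bound $\mathbb ED_g$ for each group. We drop the subscript $g$.

**The satisfiable case.** During formation, pull $m$ new arms in each period, so that every group is full. We specify signs that sum to zero in each round, which suffices by Lemma 2. Unspecified signs are 0. Dead members remain available to play any sign.

Let $h=\lceil0.011\sigma\rceil$. In hiring round $(v,\ell)$ with $v$ true, let $h$ unlabeled reserves play $+1$ and let $h$ workers play $-1$. Each true variable obtains $100h\ge1.1\sigma$ helpers. The total number of helpers is at most $100Nh\le m/4$, since $m\ge N^{20}$. Fix an order on the reserves in which the unlabeled ones come first.

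In each roll call exactly $h$ helpers must play $+1$, because each clause has exactly one true variable. Let the first $h$ reserves play $-1$. They die, but the same $h$ arms serve in all the roll calls.

In each choice round, all workers select the true variable $v$ of the clause, and all reserves play the opposite sign. Only the noise rounds for $v$ then involve coins. Consider such a round, with coin sum $X$. The workers play their coins. Cancel $X$ using up to $100h$ helpers of $v$, followed by the first $(|X|-100h)^+$ reserves that are not helpers of $v$. This is possible because $|X|\le m$.

No worker dies. If $|X|\le m/2$ in all noise rounds, the dead reserves form a prefix of the order, of length at most the larger of $h$ and $\max(|X|-100h)^+$. Otherwise $D\le m$, and some round has $(|X|-100h)^+\ge m/4$. In either case,

$$D\le h+4\sum(|X|-1.1\sigma)^+,$$

where the sum runs over at most $NR=R^{1.1}$ noise rounds. Lemma 3 gives

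$$\mathbb ED\le0.011\sigma+1+4\sigma R^{-0.11}\le\sigma/90.$$

**The unsatisfiable case.** Fix any policy. Let $h_v$ be the number of surviving helpers of $v$, and put $u_v=h_v+2D$. Apply Lemma 2 to the 100 roll calls of a clause $e$ and add the results. This gives $\sum_{v\in e}h_v\le100D$, so

$$\sum_{v\in e}u_v\le106D\qquad\text{for every clause }e.\tag{5.2}$$

For the analysis, add fictitious dead workers until the group has exactly $m$ workers. A worker that is dead at the end of a choice round is deemed to select the first variable. In each noise round for $v$, give a coin to every worker that selected $v$, whether alive or dead.

Let $M_{e,v}$ be the number of workers selecting $v$ in clause $e$, so that $\sum_{v\in e}M_{e,v}=m$. Let $X_{e,v,1},\dots,X_{e,v,R}$ be their coin sums. Conditionally on the history through the actions of the choice round, these are independent sums of $M_{e,v}$ fair signs.

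In a noise round for $v$, Lemma 2 shows that the coins of the surviving workers sum to at most $D+h_v$ in absolute value. At most $D$ workers, real or fictitious, are not survivors. Therefore

$$|X_{e,v,i}|\le u_v\qquad\text{for all }e,\ v\in e,\ i\le R.\tag{5.3}$$

By Lemma 3 and a union bound, the following event has probability at least $1-3N\exp(-R^{0.05})\ge0.99$: we have $\max_iX_{e,v,i}^2\ge1.8M_{e,v}\log R$ whenever $M_{e,v}\ge m/100$. In each clause, the variables with $M_{e,v}\ge m/100$ account for at least $0.98m$ workers. On this event, (5.3) gives

$$\sum_{v\in e}u_v^2\ge\theta^2\qquad\text{for every clause }e,\qquad\text{where }\theta=\sqrt{0.882}\,\sigma.\tag{5.4}$$

Suppose that (5.4) holds and that $106D<\sqrt2\,\theta$. Declare $v$ true if $u_v>\theta/\sqrt2$. By (5.2), no clause has two true variables. A clause with no true variable would satisfy

$$\sum_{v\in e}u_v^2\le\frac\theta{\sqrt2}\sum_{v\in e}u_v<\theta^2,$$

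contrary to (5.4). Thus $\psi$ would be satisfiable.

It follows that $D\ge\sqrt2\,\theta/106\ge\sigma/80$ with probability at least $0.99$. Hence $\mathbb ED\ge\sigma/81$. $\square$

*Proof of Corollary 1.* Given $\psi$, build the arm. Choose $K\ge\max(T^2,n^c)$, polynomial in the size of $\psi$, such that $n^cK^{1/2-\delta}\le10^{-5}\Gamma$.

The two thresholds in Theorem 2 differ by $\Lambda/810>1.5\cdot10^{-4}\Gamma$. A policy as in the statement has gap at most $1.1\cdot10^{-4}\Gamma$. An estimate of its value to within $10^{-5}\Gamma$ therefore decides $\psi$. Total reward lies in $[0,KT]$, so $O(K)$ simulations provide such an estimate with probability at least $2/3$. $\square$

**Remark 2.** The construction also applies to discounted rewards. Let $H=T/2$, use the discount factor $1-1/H$, and let the payments continue forever. Each survivor then earns $H(1-1/H)^H\ge H/4$. The same proof gives hardness at the scale $H\sqrt{K\log H/\underline\alpha}$.

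## 6. Relaxations with a Unique Solution

The relaxation in Section 5 has many optimal solutions, and the difficulty lies in choosing among them. We now remove this source of difficulty. For $\kappa\ge1$, call the relaxation **$\kappa$-sharp** if

$$\|y-y^*\|_1\le\kappa\big[(r\cdot y^*-r\cdot y)^++\|Ay-b\|_1\big]\qquad\text{for all }y\ge0.\tag{6.1}$$

By the error bound of Hoffman (1952), a finite $\kappa$ exists exactly when $y^*$ is unique. Sharpness is thus a quantitative form of the assumption of Yan, Wang and Ying (2024). Let $\mu$ be the smallest positive entry of $y^*$.

### 6.1. The exponent cannot be improved

**Theorem 3.** *Let $\alpha=1/2$. From a quantified Boolean formula $\psi$ one can construct in polynomial time an arm whose relaxation is $9T^2$-sharp, with $\mu\ge1/(8T^3)$, that has the following property. For every even $K\ge T^6$,*

$$Z^*\ge Z_0+\sqrt K/T^3\ \text{ if $\psi$ is true},\qquad Z^*\le Z_0\ \text{ otherwise},$$

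*where $Z_0$ is computable in time polynomial in $K$ and the size of $\psi$.*

*Consequently, unless $\mathrm{PSPACE}=\mathrm{BPP}$, no polynomial-time policy guarantees a gap of $n^cK^{1/2-\delta}$ on such arms, for any constants $c,\delta>0$.*

The idea is that fluctuations of the population make a pull expensive in some periods and cheap in others. A small set of arms can profit by reacting to these random prices. In doing so they read random bits, which serve as the challenges in an interactive proof.

The next lemma puts that proof in the form we need. The lemmas of this subsection are proved in Appendix C.

**Lemma 4.** *From $\psi$ one can construct in polynomial time a deterministic automaton with polynomially many states, and a schedule of $Q$ steps, as follows. The automaton consumes one symbol in $\{-1,+1\}$ per step. In a* message step, *a prover chooses the symbol. In a* read step *$\tau$, the symbol is the coin $\xi_{k(\tau)}$, where $k(\tau)$ is fixed in advance. Coins may be read repeatedly, and are shown to the prover when first read.*

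*If $\psi$ is true, some prover is accepted for all values of the coins. If $\psi$ is false and the coins are independent and fair, every prover is accepted with probability at most $1/10$.*

Number the coins in the order in which they are first read. By padding, we may assume that $Q$ is large and that there are at least two read steps. Let $p$ be the power of two in $(Q^{-3}/2,Q^{-3}]$, and let $T=Q+3$. In this subsection we write actions as $w=2a-1$, so the budget constraint is $\sum_iw_i=0$.

The arm is defined as follows.

- **Periods 1 and 2** pay nothing. Arm $i$ records its first action as its *base sign* $\beta_i$. It becomes *ordinary* if its second action is $\beta_i$, and a *prover* otherwise.
- **The next $Q$ periods** correspond to the steps of Lemma 4.
  - On entering the first read of coin $k$, each untagged ordinary arm receives the permanent tag $k$ with probability $p$.
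  - An ordinary arm has a preferred action $\bar w_i$. This is $-\beta_i$ when the step reads the coin matching its tag, and $\beta_i$ otherwise. It earns 1 for its preferred action and 0 for the other.
  - A prover runs its own copy of the automaton. In a message step it supplies the symbol $\beta_iw_i$ and earns 1. In a read step it supplies $-w_i$ and earns $1/2$.
- **In the last period**, an ordinary arm earns $1/2$ for playing $\beta_i$ and 0 otherwise. A prover earns 1 if its automaton accepts and 0 otherwise.

**Lemma 5.** *The relaxation has value $U=K(Q+\frac12)$, is $9T^2$-sharp, and has $\mu\ge1/(8T^3)$.*

For the analysis, run the tagging process on the provers too, and define their $\bar w_i$ by the same rule. The tags are then generated independently of the actions.

Let $H_k^\pm$ be the number of arms with tag $k$ and base sign $\pm1$. These two variables are independent and binomial, with parameters $K/2$ and $p(1-p)^{k-1}\in[p/2,p]$. Put $H_k=H_k^--H_k^+$. Let $\xi_k$ be the sign of $H_k$, with ties broken by a fresh fair coin. In every read of coin $k$ we have $\sum_i\bar w_i=2H_k$. Define

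$$Z_0=U-\sum_{\text{read steps }\tau}\mathbb E|H_{k(\tau)}|.$$

This number can be computed from the binomial probabilities.

Let $\mathcal F$ be the history through the actions of period 2. The *ideal run* of a prover is the run of the automaton on its actual messages and the true values $\xi_k$.

**Lemma 6.** *If $\psi$ is false, then under any policy, and conditionally on $\mathcal F$, the ideal run of each prover accepts with probability at most $1/10+C/Q$.*

*Proof of Theorem 3.* We measure the loss in each of the $Q$ steps relative to a reward of 1 per arm.

**The false case.** Consider a read of coin $k$. An ordinary arm loses $|\bar w_i-w_i|/2\ge\xi_k(\bar w_i-w_i)/2$, and a prover loses $1/2$. Using $\sum_iw_i=0$ and $\sum_i\bar w_i=2H_k$, the total loss in the step is at least

$$|H_k|+\sum_{\text{provers }i}\Big(\frac{1+\xi_kw_i}2-\frac{\xi_k\bar w_i}2\Big).$$

The first term in parentheses equals 1 if the prover supplies the wrong value of the coin, and 0 otherwise. For the second term, symmetry gives $\mathbb E[\xi_k\mid\mathcal F]=0$. Also, $\bar w_i$ differs from $\beta_i$ with probability at most $p$. Hence $|\mathbb E[\xi_k\bar w_i\mid\mathcal F]|\le2p$.

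A prover's final reward, minus its number of wrong reads, is at most the indicator that its ideal run accepts. Each prover also gives up the final reward $1/2$ of an ordinary arm. By Lemma 6,

$$Z(\pi)\le Z_0+\mathbb E[\text{number of provers}]\Big(\frac1{10}+\frac CQ+Qp-\frac12\Big)\le Z_0.$$

**The true case.** Let $u=\lceil2\sqrt K/T^3\rceil\le3\sqrt K/T^3$. Create $u$ provers of each base sign. The policy simulates their tags and the tie-breaking coins, so it knows $\xi_k$ at the first read of coin $k$.

All provers follow the same winning strategy. Their actions cancel in message steps, so every ordinary arm can take its preferred action there. In the last period all arms play their base signs.

In a read of coin $k$, the provers play $-\xi_k$. The ordinary actions must then sum to $2u\xi_k$. Let $H_k^{\rm o}$ be the contribution of the ordinary arms to $H_k$. Since $4u\le K$, the required sum can be reached by overriding $|H_k^{\rm o}-u\xi_k|$ preferences. The loss in the step is

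$$u+|H_k^{\rm o}-u\xi_k|\le|H_k|+2(u-|H_k|)^++|H_k-H_k^{\rm o}|.$$

The last term has mean at most $2up$. The atoms of $H_k^+$, and hence those of $H_k$, are at most $C/\sqrt{Kp}$. Thus $\mathbb E(u-|H_k|)^+\le Cu^2/\sqrt{Kp}$. The $2u$ provers gain $1/2$ each in the last period. Therefore

$$Z^*\ge Z_0+u\Big(1-2Qp-\frac{CQu}{\sqrt{Kp}}\Big)\ge Z_0+u\Big(1-\frac C{\sqrt Q}\Big)\ge Z_0+\frac{\sqrt K}{T^3}.$$

For the final assertion, choose a polynomially large $K$ with $n^cK^{-\delta}\le1/(2T^3)$. Simulating the policy, as in Corollary 1, then decides $\psi$. $\square$

This is consistent with the theorem of Yan, Wang and Ying, which fixes the arm. It shows that a guarantee of their kind cannot have both polynomial constants and polynomial running time, unless $\mathrm{PSPACE}=\mathrm{BPP}$.

### 6.2. The constant can be improved

**Theorem 4.** *Suppose that the relaxation is $\kappa$-sharp, with $\kappa$ given. Let $\varepsilon\in(0,1]$ and $W=n\kappa/(\varepsilon\underline\alpha)$. For every $K\ge W^C/\mu^2$, there is a randomized policy $\pi$ such that*

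$$U-Z(\pi)\le(1+\varepsilon)(U-Z^*)+\varepsilon\sqrt K.$$

*In particular, its optimality gap is at most $5\varepsilon\Gamma$. Once (3.1) is solved, the policy can be computed with*

$$\exp\big(C\varepsilon^{-1}\log n\,\log W\big)$$

*arithmetic operations, square roots and multinomial samples.*

For fixed $\varepsilon$ and $\alpha$ and polynomially bounded $\kappa$, this count is $n^{O(\log n)}$. The proof shows that low-degree polynomials in the past fluctuations are nearly optimal decision rules.

**Decision rules.** For each $j=(t,s,a)$ with $t<T$, let $\omega_{j,1},\omega_{j,2},\dots$ be an independent *stack* of draws from $P_j=P^a(s,\cdot)$. Put

$$\zeta_j(k)=\sum_{i\le k}(\mathbf e_{\omega_{j,i}}-P_j),$$

where $\mathbf e_s$ is a unit vector. We regard $\zeta_j(k)$ as a vector indexed by the rows of $A$ and supported on the flow rows of period $t+1$. For $t=T$, put $\zeta_j=0$. Define

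$$\nu_j=\lfloor Ky_j^*\rfloor,\qquad G=K^{-1/2}\sum_j\zeta_j(\nu_j).$$

The *counts* of stack $j$ are the numbers of occurrences of each state among its first $\nu_j$ draws.

A *rule* is a random vector $x=(x_j)$ in which each $x_{t,s,a}$ is a function of the counts of the stacks of periods before $t$. It has *degree $d$* if these functions are polynomials of degree at most $d$. Write $\|x\|=(\mathbb E\|x\|_2^2)^{1/2}$.

A rule prescribes the state-action counts $X=Ky^*+\sqrt Kx$. We evaluate it by the concave functional

$$J(x)=\mathbb E\big[r\cdot x-2T\operatorname{pen}(x)\big],\qquad \operatorname{pen}(x)=\|Ax-G\|_1+3\sum_j(\sqrt Ky_j^*+x_j)^-.$$

The integrand is $13T$-Lipschitz in the $\ell_1$ norm. The following algorithm turns any rule into a feasible policy.

> **Algorithm 2.** Initially all arms are *followers*. An arm that is released never becomes a follower again. In each period $t$:
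>
> 1. In each state $s$, assign as many followers as possible to actions, with at most $\lfloor X_{t,s,a}^+\rfloor$ assigned to action $a$. Release the rest.
> 2. If more than $m$ followers are assigned action 1, or more than $K-m$ are assigned action 0, release the excess.
> 3. Use the released arms to bring the number of pulls to exactly $m$.
> 4. Record the transitions of the followers assigned to $j$, in order of arm index, as the first draws of stack $j$. If fewer than $\nu_j$ are observed, simulate the others.

Let $B=3\kappa n^2/\underline\alpha$ and $\rho=1/(1+\varepsilon)$. The next three lemmas are proved in Appendix D.

**Lemma 7.** *For every rule with $\|x\|\le2B$, Algorithm 2 has expected reward at least $U+\sqrt KJ(x)-Cn^4\sqrt BK^{1/4}$.*

**Lemma 8.** *Let $Y$ be the vector of state-action counts under an optimal deterministic Markov policy. Then $\mathbb E\|Y-Ky^*\|_1^2\le B^2K$.*

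**Lemma 9.** *For every $d\ge1$, some rule $\hat x$ of degree $d$ satisfies $\|\hat x\|\le2B$ and*

$$J(\hat x)\ge-(1+\varepsilon)\frac{U-Z^*}{\sqrt K}-Cn^3\Big(\rho^dB+\frac{\sqrt B}{K^{1/4}}+\frac{B^2}{\mu\sqrt K}\Big).$$

*Proof of Theorem 4.* Take $d=\lceil C\varepsilon^{-1}\log W\rceil$. The rules of degree $d$ form a space of dimension $N_d\le n(n^2+1)^d$. The counts have independent multinomial distributions, whose moments are explicit. Gram–Schmidt therefore gives an orthonormal basis for each coordinate $x_j$ in $n^{O(d)}$ operations.

In these coordinates, $\|x\|\le2B$ is a Euclidean ball. One sample of the counts gives an unbiased supergradient of $J$ with second moment at most $(13T)^2N_d$.

On a ball of radius $R_0$, with supergradients of second moment at most $M_0^2$, the average of $I$ steps of projected stochastic gradient ascent has expected error at most $CR_0M_0/\sqrt I$ (Nemirovski et al., 2009). Hence $I=N_dW^C$ steps maximize $J$ over the ball to within $\varepsilon/2$ in expectation.

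Run Algorithm 2 with the resulting rule. We have $B\le3W^2$, $\rho^d\le2^{-\varepsilon d}$ and $K\ge W^C/\mu^2$. For large enough constants, the error terms of Lemmas 7 and 9 together cost at most $\varepsilon\sqrt K/2$ in reward. This proves the main inequality. The bound on the gap follows from Theorem 1 and $\sqrt K\le\Gamma$. $\square$

## 7. Conclusion

We have shown that, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the Lagrangian relaxation gives the best worst-case guarantee available in polynomial time, up to a universal constant. A unique, well-conditioned solution allows the constant to be reduced in quasi-polynomial time, but does not remove the square-root barrier. Three questions remain open here:

1. What is the best constant between $10^{-4}$ and 4?
2. Can Theorem 4 be achieved in polynomial time for each fixed $\varepsilon$?
3. Does the barrier persist under the average-reward criterion for aperiodic, rapidly mixing arms?

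## Appendix A. Notation

| Symbol | Meaning |
|---|---|
| $K,\ m,\ T$ | Number of arms, pulls per period, horizon |
| $\alpha,\ \underline\alpha$ | $m/K$ and $\min(\alpha,1-\alpha)$ |
| $n$ | Number of triples $j=(t,s,a)$ |
| $Z(\pi),\ Z^*,\ U$ | Value of $\pi$, optimal value, Lagrangian bound |
| $\Gamma$ | $T\sqrt{K\log(2T)/\underline\alpha}$ |
| $A,\ b,\ y^*$ | Constraint data and an optimal solution of (3.1) |
| $\kappa,\ \mu$ | Sharpness constant, smallest positive entry of $y^*$ |
| $z^+,\ z^-$ | $\max(z,0)$ and $\max(-z,0)$, taken coordinatewise |

## Appendix B. Proofs for Section 5

*Proof of Lemma 1.* In the relaxation an arm joins a group with probability at most $2q\alpha$. Hence $U\le(T/2)\,2qm=Tqm$.

For the reverse inequality, consider the following single-arm policy. Choose each formation period with probability $\alpha$, or none with the remaining probability, and pull only in the chosen period. In the arm's own test, play the coin whenever there is one. Otherwise play sign 0, with $a=a'$ a fair bit. Stay idle in the other tests, and pull with probability $\alpha$ in the second half of the horizon.

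In a test period, the arm belongs to the tested group with probability $2\alpha$ and is then pulled with probability $1/2$. Thus the pull probability is $\alpha$ in every period. No group member dies, so $U\ge Tqm$.

Finally, the total reward of any policy is $\frac T2\sum_g(2m-D_g)$. $\square$

*Proof of Lemma 2.* Summing over the $2m-D_g$ survivors, the budget gives $\sum a\le m$ and $\sum(1-a)\le m$. Thus $\sum a\in[m-D_g,m]$. The same holds for $\sum a'$, and subtracting proves the first claim.

For the converse, the signs $+1$ and $-1$ occur equally often, so the number of zeros is even. Give half of the zeros $(a,a')=(1,1)$ and the other half $(0,0)$. Each of the four periods then has exactly $m$ pulls. $\square$

*Proof of Lemma 3.* By Hoeffding's inequality,

$$\mathbb E(|X_1|-z)^+\le\int_z^\infty2e^{-u^2/(2m)}\,du\le\frac{2m}z\,e^{-z^2/(2m)}.$$

Taking $z=1.1\sigma$ and using $2m=\sigma^2/\log R$ proves the first claim.

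For the second, let $\bar\Phi$ be the standard normal tail. The Berry–Esseen inequality and $M\ge R^2/100$ give

$$\mathbb P\big(X_1\ge\sqrt{1.8M\log R}\big)\ge\bar\Phi\big(\sqrt{1.8\log R}\big)-\frac{10}R\ge R^{-0.95}$$

for large $R$, since the normal tail is of order $R^{-0.9}/\sqrt{\log R}$. The claim follows by independence. $\square$

## Appendix C. Proofs for Section 6.1

*Proof of Lemma 4.* We use the protocol of Shen (1992) and check that its verifier needs little memory when it can reread its coins.

We may assume that $\psi$ is in prenex form, with a conjunctive normal form matrix in which each variable occurs at most three times. To arrange this, replace the occurrences of each variable by innermost existential copies, tied to the original by a cycle of implications.

Let the variables be $z_1,\dots,z_h$. Represent negation by $1-z$, and put

$$f=\prod_{\text{clauses}}\Big(1-\prod_{\text{literals }l}(1-l)\Big).$$

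Define three operators on polynomials:

$$\forall_if=f|_{z_i=0}\,f|_{z_i=1},\qquad \exists_if=1-(1-f|_{z_i=0})(1-f|_{z_i=1}),$$

$$\mathsf L_if=(1-z_i)f|_{z_i=0}+z_if|_{z_i=1}.$$

If $\mathsf Q_i$ is the $i$th quantifier, the truth value of $\psi$ is

$$\mathsf Q_1\mathsf L_1\,\mathsf Q_2\mathsf L_1\mathsf L_2\cdots\mathsf Q_h\mathsf L_1\cdots\mathsf L_h\,f.$$

This expression has $\ell=O(h^2)$ operators. Every intermediate polynomial has degree at most 3 in each variable. Work over a field $\mathbb F$ of characteristic two with $30\ell\le|\mathbb F|<60\ell$.

The verifier holds a claimed value, initially 1, and removes the operators from left to right. For an operator acting on $z_i$, the prover sends a univariate polynomial $g$ of degree at most 3. The verifier checks that the operator applied to $g$ gives the claimed value, using the current value of $z_i$ in the case of $\mathsf L_i$. It then gives $z_i$ a fresh uniform value and replaces the claim by $g(z_i)$. At the end it compares the claim with $f(z_1,\dots,z_h)$.

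If $\psi$ is true, sending the correct restrictions always succeeds. If the current claim is false and the check passes, then $g$ differs from the correct restriction. The next claim is then true with probability at most $3/|\mathbb F|$. The total error is at most $3\ell/|\mathbb F|\le1/10$.

The current value of each $z_i$ is a block of coins at a position fixed in advance. The verifier can reread it whenever needed. It can also evaluate $f$ literal by literal with two accumulators. It therefore stores only a bounded number of field elements, the step number and a rejection flag. This gives polynomially many states. $\square$

*Proof of Lemma 5.* Call a trajectory *obedient* if the arm becomes ordinary, always takes its preferred action, and plays its base sign in the last period. An obedient trajectory earns $v_0=Q+\frac12$. Every other trajectory earns at most $v_0-\frac12$, because there are at least two read steps.

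Choosing the base sign fairly and then obeying pulls with probability $1/2$ in every period. Its occupation measure $y^*$ is therefore optimal. Its positive entries are at least $p/4\ge1/(8T^3)$.

Now let $y\ge0$ and $\delta=\|Ay-b\|_1$. Let $y'$ be the occupation measure of a policy whose action probabilities are proportional to $y(t,s,a)$. Transition kernels do not increase $\ell_1$ distance. By induction, the distance between $y$ and $y'$ in period $t$ is at most the total flow residual through period $t$. Hence $\|y-y'\|_1\le T\delta$.

The first pull probability of this policy is within $2\delta$ of $1/2$. It disobeys with probability at most $2(v_0-r\cdot y')$. Coupling it with the obedient policy gives

$$\|y'-y^*\|_1\le2T\big[2\delta+2(v_0-r\cdot y)^++2T\delta\big].$$

Adding the two bounds proves (6.1) with $\kappa=9T^2$. $\square$

*Proof of Lemma 6.* Condition on $\mathcal F$ throughout. Let $\mathcal G_k$ be the full history just before the tags $k$ are drawn. It includes all actions so far, the earlier tags of the provers, and the earlier tie-breaking coins. Put $\gamma_k=|\mathbb P(\xi_k=1\mid\mathcal G_k)-\frac12|$.

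Let $N^\pm$ be the numbers of untagged arms of each base sign at that moment. The variables $K/2-N^\pm$ are independent and identically distributed binomials with $K/2$ trials and success probability at most $Qp$. Hence

$$\mathbb P\big(\min(N^+,N^-)<K/4\big)\le4Qp,\qquad \mathbb E|N^+-N^-|\le\sqrt{KQp}.$$

Given $\mathcal G_k$, write $H_k=H'\pm H''$. Here $H'$ is the difference of two independent $\mathrm{Bin}(\min(N^+,N^-),p)$ variables, and $H''$ is an independent $\mathrm{Bin}(|N^+-N^-|,p)$ variable.

The sign of $H'$, with the same tie-breaking coin, is fair. It differs from $\xi_k$ only if $H''\ge1$ and $|H'|\le H''$. When $\min(N^+,N^-)\ge K/4$, the atoms of $H'$ are at most $C/\sqrt{Kp}$, so this event has probability at most $Cp|N^+-N^-|/\sqrt{Kp}$. Therefore

$$\mathbb E\gamma_k\le4Qp+Cp\sqrt Q,\qquad \sum_k\mathbb E\gamma_k\le C/Q.$$

Along the ideal run, track the best acceptance probability available from the current position in the game with fair coins. It starts at no more than $1/10$ and ends at the indicator of acceptance. It cannot increase at a message step or a repeated read. At the first read of coin $k$, its conditional expectation increases by at most $\gamma_k$. Summing proves the lemma. $\square$

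## Appendix D. Proofs for Section 6.2

We first record an estimate on the stacks. Suppose that each $F_j$ is a nonnegative integer variable independent of stack $j$. Then $\mathbb E\|\zeta_j(F_j)-\zeta_j(\nu_j)\|_2^2\le\mathbb E|F_j-\nu_j|$. The Cauchy–Schwarz inequality gives

$$\sum_j\mathbb E\|\zeta_j(F_j)-\zeta_j(\nu_j)\|_1\le n\sqrt{\mathbb E\|F-\nu\|_1}.\tag{D.1}$$

*Proof of Lemma 7.* Put $\eta=AX^+-Kb-\sqrt KG$. Since the columns of $A$ have norm at most 3, we have $\|\eta\|_1\le\sqrt K\operatorname{pen}(x)$. Let $\eta_t$ be the part of $\eta$ in the flow and budget rows of period $t$.

Let $F_j\le X_j^+$ be the number of followers finally assigned to $j$. Let $\delta_t$ be the sum of $X_j^+-F_j$ over period $t$, with $\delta_0=0$. Let $f_t$ be the vector of follower counts at the start of period $t$. Then

$$\sum_aX^+_{t,\cdot,a}-f_t=\sum_{j\text{ in period }t-1}\big[(X_j^+-F_j)P_j+\zeta_j(\nu_j)-\zeta_j(F_j)\big]+\eta_t^{\rm flow}.$$

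After step 1, the total shortfall from $X^+$ is at most the $\ell_1$ norm of this vector plus $2|\mathbb S|$. Step 2 adds at most the norm of the budget part of $\eta_t$. Hence

$$\delta_t\le\delta_{t-1}+\|\eta_t\|_1+2|\mathbb S|+\sum_{j\text{ in period }t-1}\|\zeta_j(F_j)-\zeta_j(\nu_j)\|_1.$$

Every $\delta_t$ is therefore at most

$$\Delta=\sqrt K\operatorname{pen}(x)+n+\sum_j\|\zeta_j(F_j)-\zeta_j(\nu_j)\|_1.$$

Also $\|F-\nu\|_1\le T\Delta+\sqrt K\|x\|_1+n$. Each $F_j$ is chosen before stack $j$ is used, so (D.1) gives

$$\mathbb E\Delta\le\sqrt K\,\mathbb E\operatorname{pen}(x)+n+n\sqrt{T\,\mathbb E\Delta+2B\sqrt{nK}+n}.$$

Using $n\sqrt{T\,\mathbb E\Delta}\le(\mathbb E\Delta+n^2T)/2$, we obtain

$$\mathbb E\Delta\le2\sqrt K\,\mathbb E\operatorname{pen}(x)+Cn^3\sqrt BK^{1/4}.$$

Rewards lie in $[0,1]$, so the total reward is at least $r\cdot F\ge r\cdot X-T\Delta$. Taking expectations proves the lemma. $\square$

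*Proof of Lemma 8.* Changing the state of one arm changes the optimal value-to-go by at most $T$. Indeed, the controller can privately simulate that arm from its original state and act accordingly. The actions remain feasible, and only that arm's rewards are affected.

Consider the martingale of conditional expectations of $r\cdot Y$. Given the past, each increment is a function of $K$ independent transitions, each of which affects it by at most $T$. By the Efron–Stein inequality its variance is at most $KT^2$. Hence $\operatorname{Var}(r\cdot Y)\le KT^3$. Theorem 1 and $\log(2T)\le T$ now give

$$\big(\mathbb E(U-r\cdot Y)^2\big)^{1/2}\le4\Gamma+\sqrt{KT^3}\le5\sqrt{KT^3/\underline\alpha}.$$

The vector $AY-Kb$ vanishes on the budget rows and in the first period. In each later period it is a sum of $K$ conditionally independent centered vectors, each with second moment at most 1. Thus $\mathbb E\|AY-Kb\|_1^2\le nKT$.

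Apply (6.1) to $Y/K$ and take $L^2$ norms. Since $T\le n/2$, the result is at most $B\sqrt K$. $\square$

*Proof of Lemma 9.* Run the optimal policy of Lemma 8 on the stacks, so that the $Y_j$ arms assigned to $j$ use the first $Y_j$ draws. Put $x^*=(Y-Ky^*)/\sqrt K$. By Lemma 8 and (D.1),

$$\|x^*\|\le B,\qquad \mathbb E[r\cdot x^*]=-\frac{U-Z^*}{\sqrt K},\qquad \mathbb E\|Ax^*-G\|_1\le\frac{2n^2\sqrt B}{K^{1/4}}.$$

Moreover, $x_j^*\ge0$ whenever $y_j^*=0$.

Let $\bar x$ be the conditional expectation of $x^*$ given all the counts. It has the same four properties. It is a rule because stacks of different periods are independent. We view it as a function of the independent draws $\omega_{j,i}$ with $i\le\nu_j$. This function is symmetric within each stack.

*Smoothing.* Let $\mathsf N_\rho$ be the operator that independently keeps each draw with probability $\rho$, resamples it otherwise, and averages over the outcome. It preserves means and nonnegativity, and is a contraction in $L^1$ and $L^2$. Since $G$ is a sum of centered functions of single draws, $\mathsf N_\rho G=\rho G$.

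Put $\tilde x=\rho^{-1}\mathsf N_\rho\bar x$. Then $A\tilde x-G=\rho^{-1}\mathsf N_\rho(A\bar x-G)$. It follows that

$$\|\tilde x\|\le2B,\qquad \mathbb E[r\cdot\tilde x]=-(1+\varepsilon)\frac{U-Z^*}{\sqrt K},\qquad \mathbb E\|A\tilde x-G\|_1\le\frac{4n^2\sqrt B}{K^{1/4}}.$$

If $y_j^*=0$, then $\tilde x_j\ge0$. Otherwise $(\sqrt Ky_j^*+\tilde x_j)^-\le\tilde x_j^2/(4\mu\sqrt K)$. The expected sum of these negative parts is thus at most $B^2/(\mu\sqrt K)$. So $\tilde x$ satisfies the claimed bound on $J$, without the term $\rho^dB$.

*Truncation.* Write the orthogonal Hoeffding decomposition $\bar x=\sum_I\bar x_I$, where $I$ ranges over sets of draws. Each $\bar x_I$ depends only on the draws in $I$, and $\mathsf N_\rho\bar x_I=\rho^{|I|}\bar x_I$ (O'Donnell, 2014, Chapter 8). Define

$$\hat x=\sum_{|I|\le d}\rho^{|I|-1}\bar x_I.$$

By orthogonality, $\|\hat x\|\le2B$ and $\|\hat x-\tilde x\|\le\rho^dB$. Hence $J(\hat x)\ge J(\tilde x)-13T\sqrt n\,\rho^dB$.

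It remains to check that $\hat x$ is a rule of degree $d$. Each coordinate depends only on stacks of earlier periods and is symmetric within each stack. It is a linear combination of products of at most $d$ indicators $\mathbf 1\{\omega_{j,i}=s\}$ of distinct draws. Averaging such a product over permutations within the stacks gives a constant times a product of falling factorials of the counts. That product has total degree at most $d$. $\square$

## References

Bampou, D. and Kuhn, D. (2011). Scenario-free stochastic programming with polynomial decision rules. *IEEE Conference on Decision and Control*.

Brown, D. B. and Smith, J. E. (2020). Index policies and performance bounds for dynamic selection problems. *Management Science* 66.

Charikar, M., Newman, A. and Nikolov, A. (2011). Tight hardness results for minimizing discrepancy. *SODA*.

Condon, A., Feigenbaum, J., Lund, C. and Shor, P. (1997). Random debaters and the hardness of approximating stochastic functions. *SIAM Journal on Computing* 26.

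Dyer, M. and Stougie, L. (2006). Computational complexity of stochastic programming problems. *Mathematical Programming* 106.

Garey, M. R. and Johnson, D. S. (1979). *Computers and Intractability*. Freeman.

Gast, N., Gaujal, B. and Yan, C. (2021). LP-based policies for restless bandits: necessary and sufficient conditions for (exponentially fast) asymptotic optimality. arXiv:2106.10067.

Ghosh, A., Nagaraj, D., Jain, M. and Tambe, M. (2023). Indexability is not enough for Whittle: improved, near-optimal algorithms for restless bandits. *AAMAS*. arXiv:2211.00112.

Gittins, J. C. (1979). Bandit processes and dynamic allocation indices. *Journal of the Royal Statistical Society B* 41.

Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. *Journal of Research of the National Bureau of Standards* 49.

Hong, Y., Xie, Q., Chen, Y. and Wang, W. (2024). Unichain and aperiodicity are sufficient for asymptotic optimality of average-reward restless bandits. arXiv:2402.05689.

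Hu, W. and Frazier, P. I. (2017). An asymptotically optimal index policy for finite-horizon restless bandits. arXiv:1707.00205.

Nemirovski, A., Juditsky, A., Lan, G. and Shapiro, A. (2009). Robust stochastic approximation approach to stochastic programming. *SIAM Journal on Optimization* 19.

O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.

Papadimitriou, C. H. and Tsitsiklis, J. N. (1999). The complexity of optimal queuing network control. *Mathematics of Operations Research* 24.

Schaefer, T. J. (1978). The complexity of satisfiability problems. *STOC*.

Shamir, A. (1992). IP = PSPACE. *Journal of the ACM* 39.

Shen, A. (1992). IP = PSPACE: simplified proof. *Journal of the ACM* 39.

Weber, R. R. and Weiss, G. (1990). On an index policy for restless bandits. *Journal of Applied Probability* 27.

Whittle, P. (1988). Restless bandits: activity allocation in a changing world. *Journal of Applied Probability* 25A.

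Yan, C., Wang, W. and Ying, L. (2024). Achieving $\tilde O(1/N)$ optimality gap in restless bandits through Gaussian approximation. arXiv:2410.15003.

Zayas-Cabán, G., Jasin, S. and Wang, G. (2019). An asymptotically optimal heuristic for general nonstationary finite-horizon restless multi-armed, multi-action bandits. *Advances in Applied Probability* 51.

Zhang, X. and Frazier, P. I. (2021). Restless bandits with many arms: beating the central limit theorem. arXiv:2107.11911.
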